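\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathptmx,amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\title[An elementary proof of local-to-global maximality]{An elementary proof of local-to-global maximality for plurisubharmonic functions with analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Do and Hiep showed that local maximality implies maximality for plurisubharmonic functions on a domain in $\bC^n$ that are locally of the form $c\log|f|+O(1)$. We give a short proof of their theorem which uses only the maximum principle and the basic theory of analytic sets. Outside a discrete set, $f$ can be chosen with $n-1$ components, and the maximum principle on its fibers shows that a competitor has the same singularities to first order. Local maximality then takes care of the discrete set and of the remaining bounded error.
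\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Maximality of a plurisubharmonic function $u$ means that $u$ cannot be increased on a compact set without losing plurisubharmonicity. When $u$ is locally bounded, this is equivalent to the equation $(dd^cu)^n=0$ by the work of Bedford and Taylor \cite{BT76,BT82}, so it can be tested locally. B\l ocki \cite{B04} extended this characterization to the domain of definition of the Monge--Amp\`ere operator. His question whether maximality is local for all plurisubharmonic functions is Question~3 in \cite{DGZ}, and is reported as open in \cite{DT}.

Do and Hiep \cite{DH} answered the question for functions with locally analytic singularities. These are the functions that can be written near every point as
\begin{equation}\label{eq:model}
 u=c\log|f|+O(1),\qquad c>0,
\end{equation}
with $f$ a holomorphic map into some $\bC^m$. The data $c$, $m$ and $f$ are allowed to change from one neighborhood to another, and nothing is required of the remainder except that it be bounded above and below. In dimension two, the same authors treat a larger class in \cite{DH2}. The purpose of this paper is to give an elementary proof of the following result.

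\begin{theorem}[{Do--Hiep \cite[Theorem~1.1]{DH}}]\label{thm:main}
Let $u\not\equiv-\infty$ be a plurisubharmonic function with locally analytic singularities on a domain $\Omega$ of $\bC^n$, where $n\geq2$. Then local maximality of $u$ implies that $u$ is maximal on $\Omega$.
\end{theorem}

Write $E=\{u=-\infty\}$. Let $\Sigma$ be the set of points of $E$ near which $u$ has \emph{no} representation \eqref{eq:model} with $m=n-1$. A dimension count shows that $\Sigma$ is closed and discrete in $\Omega$. Our main step is a comparison of singularities on the rest of $E$, in which maximality plays no role.

\begin{proposition}\label{prop:type}
Let $u\not\equiv-\infty$ be a plurisubharmonic function with locally analytic singularities on a domain $\Omega$ of $\bC^n$, where $n\geq2$. Let $v\in\PSH(\Omega)$ be a majorant of $u$ that coincides with $u$ off a compact set. Then
\[
 \lim_{z\to p,\ z\notin E}\frac{v(z)}{u(z)}=1
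 \qquad\text{for every }p\in E\setminus\Sigma.
\]
\end{proposition}

The reason is that, near a point of $E\setminus\Sigma$, the function $u$ has uniformly bounded oscillation on the fibers of a map into $\bC^{n-1}$. These fibers have positive dimension. The maximum principle for $v$ on them becomes, in the limit, a minimum principle on $E$ for the lower limit of $v/u$. To deduce Theorem~\ref{thm:main}, we normalize $v$ to be negative and fix $t>1$. The proposition bounds $tv-u$ from above locally outside $\Sigma$. Maximality on small balls carries the bound across $\Sigma$, and a perturbation by $\eps|z|^2$ lowers it to zero.

The proof in \cite{DH} starts from McAdam's theorem, which shows that the local ideals of a locally maximal function have analytic spread less than $n$. In our notation this says that $\Sigma$ is empty. It goes on to glue integral closures of powers of these ideals and to form a normalized blow-up, and then applies Siu's theorems, extension theorems on normal spaces and the Bedford--Taylor theory. None of these tools is needed below. We do not prove that $\Sigma$ is empty, since its discreteness suffices, and we work in $\Omega$ except for one local dimension count.

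Several of our ingredients have appeared before. The set $\Sigma$ is Rashkovskii's complete indeterminacy locus. Its discreteness, and the link between maximality and maps with fewer than $n$ components, go back to Rashkovskii \cite{R98} and Rashkovskii--Sigurdsson \cite[Proposition~3.5 and Theorem~4.3]{RS}. The lower limit of $v/u$ is the relative type, introduced for isolated singularities in \cite{R06}. In \cite{R09}, an analyticity theorem for relative types is used to propagate singularities along integrally generic complex spaces. Multiplying a competitor by $t>1$ is the device of \cite[Lemma~4.1]{RS}, which is also used in \cite{DH}. Localization by a strictly plurisubharmonic perturbation is standard; see \cite[Proposition~4.3]{Plis} for continuous $u$ and the proof of \cite[Theorem~2.3]{DT} for locally bounded $u$. Our contribution is the minimum principle that proves Proposition~\ref{prop:type}, together with the observation that this first-order comparison outside a discrete set is enough.

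The argument never uses maximality at the points of $E\setminus\Sigma$. It therefore yields the following criterion, which should be compared with \cite[Corollary~1.3]{DH}.

\begin{corollary}\label{cor:criterion}
For $u$ and $\Omega$ as in Proposition~\ref{prop:type}, these three statements are equivalent:
\begin{enumerate}
\item[(i)] $u$ is maximal on $\Omega$;
\item[(ii)] $u$ is maximal near every point of $\Omega$;
\item[(iii)] $u$ is maximal near every point of $(\Omega\setminus E)\cup\Sigma$.
\end{enumerate}
\end{corollary}

\section{Preliminaries and auxiliary results}

Throughout, $\Omega$ is a domain in $\bC^n$ with $n\geq2$, and $u\in\PSH(\Omega)$ is not identically $-\infty$. The open Euclidean ball with center $p$ and radius $r$ is denoted by $B(p,r)$. Our definitions agree with those of \cite{DH}.

\begin{definition}
We call $u$ maximal on an open set $U\subset\Omega$ if $\psi\leq u$ on $U$ whenever $\psi\in\PSH(U)$ and $\{\psi>u\}\Subset U$. We call it maximal near a point if it is maximal on some open neighborhood of that point, and locally maximal if it is maximal near every point of $\Omega$.
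\end{definition}

Say that a ball $B$ is \emph{admissible} if $\overline B$ lies in an open set $U$ on which $u$ is maximal. If $B$ is admissible and $w$ is plurisubharmonic near $\overline B$, then
\begin{equation}\label{eq:ball}
 w\leq u\ \text{ near }\partial B
 \quad\Longrightarrow\quad
 w\leq u\ \text{ on }B.
\end{equation}
To see this, take $\psi=\max\{u,w\}$ on $B$ and $\psi=u$ on $U\setminus B$ in the definition.

\begin{definition}
We say that $u$ has locally analytic singularities if $\Omega$ is covered by open sets, on each of which
\begin{equation}\label{eq:bounds}
 c\log|f|-M\leq u\leq c\log|f|+M
\end{equation}
for some constants $c>0$, $M\geq0$ and some holomorphic map $f$ into a space $\bC^m$.
\end{definition}

From now on $u$ is assumed to have this property. Where \eqref{eq:bounds} holds, $E$ is the zero set of $f$. So $E$ is a closed analytic set of Lebesgue measure zero, and $u$ is locally bounded off $E$. An inequality between two plurisubharmonic functions on an open set $U$ holds everywhere on $U$ once it holds on $U\setminus E$, because each function is the pointwise limit of its averages over small balls.

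We need three textbook facts about analytic subsets of complex manifolds; see \cite[Chapter~1]{Chirka}.
\begin{enumerate}
\item[(A1)] The irreducible components of an analytic set form a locally finite, hence at most countable, family. A proper analytic subset of an irreducible analytic set has smaller dimension.
\item[(A2)] If $A$ and $A'$ are analytic, then the closure of $A\setminus A'$ is analytic. It is the union of the irreducible components of $A$ that are not contained in $A'$.
\item[(A3)] A fiber of a holomorphic map from an open subset of $\bC^n$ to $\bC^{n-1}$ has positive dimension at each of its points. Consequently, each of its points is the center of a nonconstant holomorphic disc contained in the fiber.
\end{enumerate}

The next two lemmas are known, and we prove them to keep the paper self-contained.

\begin{lemma}\label{lem:discrete}
Every compact subset of $\Omega$ contains only finitely many points of $\Sigma$.
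\end{lemma}
\begin{proof}
The assertion is local, so we work on a ball $U$ where \eqref{eq:bounds} holds with $f=(f_1,\ldots,f_m)$. Let $\Gamma\subset U\times\bP^{m-1}$ be the graph of the map $z\mapsto[f(z)]$ on $U\setminus E$. It is an $n$-dimensional manifold, obtained by removing $E\times\bP^{m-1}$ from the analytic set
\[
 \{(z,[\zeta])\in U\times\bP^{m-1}:\ \zeta_if_j(z)=\zeta_jf_i(z)\text{ for all }i,j\}.
\]
By (A2) and (A1), its closure $\overline\Gamma$ in $U\times\bP^{m-1}$ is analytic of dimension $n$, and
\[
 H_0=\overline\Gamma\cap(E\times\bP^{m-1})
\]
is analytic of dimension at most $n-1$.

We choose linear forms $\lambda_1,\ldots,\lambda_{n-1}$ on $\bC^m$ successively. Given $H_{j-1}$, pick a point $(z,[\zeta])$ on each of its irreducible components. Since there are at most countably many such points, some form $\lambda_j$ satisfies $\lambda_j(\zeta)\neq0$ for all of them. Put $H_j=H_{j-1}\cap\{\lambda_j(\zeta)=0\}$. By (A1), $\dim H_j\leq n-1-j$, so $H_{n-1}$ is closed and discrete. As $\bP^{m-1}$ is compact, the projection $P$ of $H_{n-1}$ to $U$ meets each compact subset of $U$ in a finite set.

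It remains to show that $\Sigma\cap U\subset P$. Set $g=(\lambda_1\circ f,\ldots,\lambda_{n-1}\circ f)$, so that $|g|\leq C|f|$ for some constant $C$. If $p\in\Sigma\cap U$, then $|f|$ and $|g|$ cannot be comparable near $p$. Hence there are points $z_k\to p$ with $|g(z_k)|<|f(z_k)|/k$. Along a subsequence, $f(z_k)/|f(z_k)|$ converges to a unit vector $\zeta$. Then $(p,[\zeta])\in H_0$ and $\lambda_j(\zeta)=0$ for every $j$, so $p\in P$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $B=B(p,r)$. Suppose that $g$ is a holomorphic map into $\bC^{n-1}$ and $w$ is a plurisubharmonic function, both defined near $\overline B$. For every $x\in B$ there is $y\in\partial B$ with
\[
 g(y)=g(x),\qquad w(y)\geq w(x).
\]
\end{lemma}
\begin{proof}
Let $A=\{z\in\overline B:g(z)=g(x)\}$. The points where $w|_A$ attains its maximum form a nonempty compact set $T$. Let $y$ be a point of $T$ farthest from $p$. If $y\in B$, then (A3) gives a nonconstant holomorphic map $\gamma$ from the unit disc into $A$ with $\gamma(0)=y$. The function $w\circ\gamma$ is largest at $0$, so it is constant by the maximum principle, and $\gamma$ takes values in $T$. Then $|\gamma-p|^2$ is also largest at $0$, and hence constant. Its Laplacian is $4|\gamma'|^2$, so $\gamma$ is constant, a contradiction. Thus $y\in\partial B$.
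\end{proof}

\section{Proof of the main theorem}

We begin with the comparison of singularities. Maximality will be needed only afterwards, and only in the form \eqref{eq:ball}.

\begin{proof}[Proof of Proposition~\ref{prop:type}]
Let $K\subset\Omega$ be a compact set off which $v=u$, and choose an open set $D$ with $K\subset D\Subset\Omega$. Only points of $K$ need to be considered. Since $u(z)\to-\infty$ as $z$ tends to a point of $E$, the assertion is unaffected if we subtract the same constant from $u$ and $v$. So we may assume that $u\leq v<0$ on $D$. Then $0<v/u\leq1$ on $D\setminus E$. Define
\[
 \sigma(p)=\liminf_{z\to p,\ z\notin E}\frac{v(z)}{u(z)}\in[0,1],
 \qquad p\in E\cap D.
\]
This function is lower semicontinuous on $E\cap D$ and equals $1$ outside $K$. We must show that it equals $1$ outside the set $S=\Sigma\cap D$, which is finite by Lemma~\ref{lem:discrete}.

Suppose that $\sigma(q)<1$ for some $q\in(E\cap D)\setminus S$. Put
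\[
 \rho(z)=|z|^2+\sum_{a\in S}\log|z-a|-C,
\]
with $C$ so large that $\rho<0$ on $D$. For $\eps>0$, the function
\[
 F=\sigma-\eps\rho:E\cap D\longrightarrow(0,+\infty]
\]
is lower semicontinuous, exceeds $1$ outside $K$, and equals $+\infty$ on $S$. Fix $\eps$ so small that $F(q)<1$. Then $F$ attains its minimum over $E\cap D$ at a point $p\in(E\cap K)\setminus S$.

Since $p\notin\Sigma$, there are a ball $B=B(p,r)$ with $\overline B\subset D\setminus S$, a holomorphic map $g$ into $\bC^{n-1}$, and constants $c>0$, $M\geq0$ such that
\begin{equation}\label{eq:g}
 c\log|g|-M\leq u\leq c\log|g|+M\qquad\text{near }\overline B.
\end{equation}
The function $h(z)=\rho(z)-|z-p|^2$ is plurisubharmonic, because $|z|^2-|z-p|^2$ is real affine. It is finite and continuous on $\overline B$.

Choose $x_k\in B\setminus E$ with $x_k\to p$ and $v(x_k)/u(x_k)\to\sigma(p)$. Apply Lemma~\ref{lem:fiber} at $x_k$ to the plurisubharmonic function $v/|u(x_k)|+\eps h$. As $u(x_k)<0$, we obtain $y_k\in\partial B$ such that $g(y_k)=g(x_k)$ and
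\begin{equation}\label{eq:step}
 \frac{v(y_k)}{u(x_k)}-\eps h(y_k)\leq\frac{v(x_k)}{u(x_k)}-\eps h(x_k).
\end{equation}
By \eqref{eq:g}, we have $y_k\notin E$ and $|u(y_k)-u(x_k)|\leq2M$. Since $u(x_k)\to-\infty$, it follows that $u(y_k)/u(x_k)\to1$. After passing to a subsequence, $y_k\to y\in\partial B$. Here $g(y)=g(p)=0$, so $y\in E\cap D$, and
\[
 \liminf_{k\to\infty}\frac{v(y_k)}{u(x_k)}
 =\liminf_{k\to\infty}\frac{v(y_k)}{u(y_k)}\geq\sigma(y).
\]
Letting $k\to\infty$ in \eqref{eq:step} gives $\sigma(y)-\eps h(y)\leq\sigma(p)-\eps h(p)$. Since $h(y)=\rho(y)-r^2$ and $h(p)=\rho(p)$, this reads
\[
 F(y)+\eps r^2\leq F(p),
\]
which contradicts the choice of $p$.
\end{proof}

The next lemma disposes of competitors that exceed $u$ by a bounded amount. Its proof does not use the form of the singularities of $u$.

\begin{lemma}\label{lem:bounded}
Let $D\Subset\Omega$ be open, let $K\subset D$ be compact, and assume that $u$ is maximal near every point of $K$. Suppose that $w\in\PSH(\Omega)$ satisfies $w\leq u$ on $D\setminus K$ and $w\leq u+C$ on $D$ for some constant $C\geq0$. Then $w\leq u$ on $D$.
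\end{lemma}
\begin{proof}
By compactness, there is $r>0$ such that $B(x,2r)$ is admissible and relatively compact in $D$ for every $x\in K$. Let $\varphi(z)=|z|^2-R^2$, with $R$ so large that $\varphi<0$ on $D$, and fix $\eps>0$. Suppose that $M\geq0$ satisfies
\begin{equation}\label{eq:M}
 w+\eps\varphi\leq u+M\qquad\text{on }D.
\end{equation}
For $x\in K$, the function
\[
 z\longmapsto w(z)+\eps\bigl(\varphi(z)-|z-x|^2+r^2\bigr)-M
\]
is plurisubharmonic. By \eqref{eq:M}, it is at most $u$ on $D\setminus B(x,r)$, and in particular near $\partial B(x,2r)$. By \eqref{eq:ball}, it is at most $u$ at $x$, that is,
\[
 w(x)+\eps\varphi(x)\leq u(x)+M-\eps r^2.
\]
On $D\setminus K$ we have $w+\eps\varphi\leq u$. Hence \eqref{eq:M} remains true when $M$ is replaced by $\max\{M-\eps r^2,0\}$. Starting from $M=C$, we reach $M=0$ in finitely many steps. Now let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
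The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. Assume (iii), and let $\psi\in\PSH(\Omega)$ satisfy $\psi\leq u$ off a compact set $K\subset\Omega$. Put $v=\max\{u,\psi\}$ and choose an open set $D$ with $K\subset D\Subset\Omega$. Subtracting one constant from $u$ and $\psi$, we arrange that $u\leq v<0$ on $D$. Fix $t>1$ and put $w=tv$. On $D\setminus K$ we have $w=tu\leq u$.

Let $p\in(E\cap D)\setminus\Sigma$. By Proposition~\ref{prop:type}, there is a neighborhood $U\subset D$ of $p$ such that $v/u>1/t$ on $U\setminus E$. Since $u<0$, this gives $w\leq u$ on $U\setminus E$, and hence on $U$. The compact set
\[
 K_t=\overline{\{z\in D:w(z)>u(z)\}}\subset K
\]
is therefore contained in $(\Omega\setminus E)\cup\Sigma$. By (iii), $u$ is maximal near each of its points.

We claim that every point of $D$ has a neighborhood on which $w\leq u+C$ for some constant $C$. We have just proved this for the points of $E\setminus\Sigma$. It also holds off $E$, where $u$ is locally bounded and $w<0$. Finally, let $a\in\Sigma\cap D$. By (iii) and Lemma~\ref{lem:discrete}, there is an admissible ball $B\Subset D$ centered at $a$ whose boundary misses $\Sigma$. The two cases already treated and the compactness of $\partial B$ give a constant $C$ with $w-C\leq u$ near $\partial B$. By \eqref{eq:ball}, this inequality holds on $B$, and the claim follows.

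Since $K_t$ is compact and $w\leq u$ on $D\setminus K_t$, a single constant $C\geq0$ works on all of $D$. Lemma~\ref{lem:bounded}, applied with the compact set $K_t$, gives $tv\leq u$ on $D$. Letting $t\downarrow1$, we obtain $\psi\leq v\leq u$ on $D$, so $\psi\leq u$ on $\Omega$. Thus (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A locally maximal function satisfies condition (ii) of Corollary~\ref{cor:criterion}, and hence condition (i).
\end{proof}

\end{document}
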